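\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{{\rm d}}

\title{Spin dependence of the Unruh entropy\\
radiated by a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the entropy radiated by a Schwarzschild black hole
depends on the spin $s$ of a massless field. The Unruh state of each mode
is propagated through the exact barrier of the Teukolsky equation, with no
cutoff in energy or angular momentum. For all integer and half-integer
spins, the ratio $\varUpsilon_s$ of the radiated entropy to the
Bekenstein--Hawking entropy is proved to exceed unity by an amount of order
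$1/(s+1)$. It has a complete asymptotic expansion,
$\varUpsilon_s=1+1.2778\,(s+1)^{-1}-1.010\,(s+1)^{-2}+\dots$, and both
displayed coefficients are found in closed form. The expansion does not
depend on the statistics, the maximal multiplicity or the number of
internal states. The luminosity falls as $s^2e^{-\pi s}$ with an explicit
constant. These laws replace the unbounded growth $\ln(2s+1)/3\pi$ found by
counting Unruh horizons geometrically, and they extend Page's numerical
ratios beyond $s=2$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A classical black hole can only absorb. Nevertheless, a Schwarzschild hole
of mass $M$ has an entropy \cite{Bekenstein} and, once quantum fields are
included, a temperature \cite{Hawking}. In Planck units they are
\begin{equation}
 H_{\rm BH}=4\pi M^2\ ,\qquad T=(8\pi M)^{-1}\ .
\end{equation}
The modes that leave the horizon are entangled with partners behind it, so
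an outside observer finds them in a mixed state \cite{Unruh}. How does the
entropy of this radiation compare with $H_{\rm BH}$, and how does the answer
depend on what is emitted?

Zurek obtained the ratio $4/3$ by treating the hole as a black body
\cite{Zurek}. Page included the scattering by the curvature barrier
numerically \cite{Page76b,Page83,Page13} and found
\begin{equation}\label{page}
 \varUpsilon_{1/2}=1.6391\ ,\qquad \varUpsilon_1=1.5003\ ,\qquad
 \varUpsilon_2=1.3481\ .
\end{equation}
Later work on the spectra and the entropy flux is also numerical and
proceeds one spin at a time \cite{GrayVisser,Arbey,Perez}. Analytic results
on the barrier include low-frequency formulas \cite{Page76a}, series
solutions \cite{Mano}, large multipoles at fixed spin \cite{Chen}, and
highly damped modes of arbitrary spin \cite{Khriplovich}. They do not give
the dependence of the ratio on $s$. As $s$ grows, the emission is carried by
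multipoles $l$ close to $s$, at energies of order $sT$.

A formula for every spin was proposed by Teslyk, Bravina, Zabrodin and
Teslyk \cite{TBZT}. They cover the hole with Unruh horizons, count
directions by geometric optics and integrate over energies up to the Planck
scale. Each mode holds at most $N-1$ quanta and receives an additional
entropy $\ln D$ for $D$ internal states. For massless quanta and a large
hole their ratio tends to $\ln D/3\pi$. With $D=2s+1$, it rises from $0$ at
$s=0$ to $19\%$ at $s=5/2$ and then grows without bound. The authors note
that this limits their model, and they call for a treatment of the
conditional distributions that it omits.

Here we keep their density matrix, including the parameter $N$, and replace
the counting rules by the wave equation. Thus we compute the entropy that
reaches infinity, which is the quantity in Eq.~\eqref{page}, and not the
cutoff integral of \cite{TBZT}. We prove that the ratio is bounded
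uniformly in $s$, find the sharp rate at which it approaches unity, and
derive its expansion to all orders. To our knowledge, neither these results
nor the accompanying law for the luminosity have been obtained before.

Section~\ref{sec:probability} collects entropy estimates for one mode.
Section~\ref{sec:unruh} describes how the radiation crosses the barrier.
The model and the results are stated in Section~\ref{sec:model} and derived
in Section~\ref{sec:analysis}. Section~\ref{sec:conclusion} concludes. Three
lemmas on the radial equation are proved in the appendices.

\section{Probability and entropy}
\label{sec:probability}

Let $x>0$ and $2\le N\le\infty$. Consider the multiplicity distribution
\begin{equation}\label{q}
 q_n=\frac{1-e^{-x}}{1-e^{-Nx}}\,e^{-nx}\ ,\qquad 0\le n<N\ .
\end{equation}
If each quantum survives independently with probability $\G\in(0,1]$, the
survivors have the distribution
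\begin{equation}\label{p}
 p_n=\sum_{n\le m<N}q_m\binom mn\G^n(1-\G)^{m-n}\ .
\end{equation}
Denote its mean by $\bar n$ and its Shannon entropy by $H$. The mean of
$\{q_n\}$ increases with $N$, so
\begin{equation}\label{mean}
 \frac{\G}{e^x+1}\le\bar n\le\frac{\G}{e^x-1}\ .
\end{equation}
The geometric distribution has the largest entropy at a given mean. Hence
\begin{equation}\label{Hup}
 H\le\ln(1+\bar n)+\bar n\ln(1+1/\bar n)
  \le\bar n\left[1+\ln(1+1/\bar n)\right]\ ,
\end{equation}
and both bounds increase with $\bar n$.

A binomial probability is at most one, so
$p_n\le\sum_{m\ge n}q_m\le e^{-nx}$. Every term of
$H-x\bar n=-\sum_np_n\ln(p_ne^{nx})$ is therefore non-negative. Keeping the
term $n=0$ and using $p_0\ge q_0$, $p_1\ge\G q_1$, we get
\begin{equation}\label{Hlow}
 H-x\bar n\ge-p_0\ln p_0\ge p_0p_1\ge\G e^{-x}(1-e^{-x})^2>0\ .
\end{equation}

For $x\ge1$, each of $p_1$, $1-p_0$ and $\bar n$ equals
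$\G e^{-x}[1+O(e^{-x})]$. The terms with $n\ge2$ contribute $O(xe^{-2x})$ to
the same sum, because $p_n\le e^{-nx}$. Uniformly in $N$ and $\G$, this
gives
\begin{equation}\label{dilute}
 \bar n=\G e^{-x}+O(e^{-2x})\ ,\qquad
 H-x\bar n=\G e^{-x}(1-\ln\G)+O(xe^{-2x})\ .
\end{equation}

\section{Unruh radiation}
\label{sec:unruh}

Tracing over the interior leaves an outgoing horizon mode of energy $E$ in
the state $\sum_nq_n|n\rangle\langle n|$, with $x=E/T$ \cite{Unruh,TBZT}.
Fermions have $N=2$ and free bosons have $N=\infty$. Following \cite{TBZT},
we allow any $N$ in between. The barrier mixes this mode with an empty mode
coming from infinity. The state of the escaping radiation is then
$\sum_np_n|n\rangle\langle n|$, where $\G$ in Eq.~\eqref{p} is the greybody
factor.

In the radial equations we measure lengths in units of $2M$ and put
\[
 \omega=2ME=\frac{x}{4\pi}\ ,\qquad \Delta=r(r-1)\ ,\qquad
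 r_*=r+\ln(r-1)\ .
\]
A massless field of spin $s\in\{0,\frac12,1,\dots\}$ has multipoles
$l=s,s+1,\dots$. Its components of spin weight $\tau=\pm s$ obey the
Teukolsky equation \cite{Teukolsky}
\begin{equation}\label{teuk}
 \Delta^{-\tau}\frac{\dd}{\dd r}\Big(\Delta^{\tau+1}\frac{\dd R}{\dd r}\Big)
 +\Big[\frac{\omega^2r^4-i\tau\omega r^2(2r-1)}{\Delta}
 +4i\tau\omega r-\lambda_\tau\Big]R=0\ ,
\end{equation}
where $\lambda_\tau=(l-\tau)(l+\tau+1)$. Let $R_\tau$ be the solution that
behaves as $\Delta^{-\tau}e^{-i\omega r_*}$ at the horizon. At infinity
\[
 R_\tau\simeq Y^{\rm in}_\tau\,r^{-1}e^{-i\omega r_*}
 +Y^{\rm out}_\tau\,r^{-2\tau-1}e^{i\omega r_*}\ .
\]
The greybody factor is defined by the conserved flux
\cite{TeukolskyPress,Page76a}:
\begin{equation}\label{Gdef}
 \G_l=1-\frac{Y^{\rm out}_s\,\overline{Y^{\rm out}_{-s}}}
 {Y^{\rm in}_s\,\overline{Y^{\rm in}_{-s}}}\ .
\end{equation}
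For $s\le2$ this is the usual absorption probability. For $s>2$ the full
field equations are overdetermined on a curved background \cite{Buchdahl}.
In that range we take Eq.~\eqref{teuk} as the definition of the model, as is
done in \cite{Khriplovich}.

The analysis will use one real equation for all spins. Put $y=r_*-2$,
$u=1/r$ and $w=u(1-u)$, and consider the Regge--Wheeler equation
\begin{equation}\label{RW}
 \frac{\dd^2X}{\dd y^2}+(\omega^2-V)X=0\ ,\qquad
 V=uw\left[l(l+1)+(1-s^2)u\right]\ .
\end{equation}
Let $\Tr_l(x)\in(0,1]$ be its transmission probability.

\begin{lemma}\label{lem:A}
For all $s$, $l$ and $x>0$ one has $0<\G_l\le1$. For integer $s$,
$\G_l=\Tr_l$. For half-integer $s$, $\G_l=\Tr_l\coth(x/2)$.
\end{lemma}

With the physical choice of $N$, the mean occupation is thus
$\Tr_l/(e^x-1)$ for bosons and fermions alike. The lemma is an auxiliary
result with known ingredients. The integer case goes back to Chandrasekhar
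\cite{Chandra}. The spectral symmetry behind the general case is discussed
in \cite{Hatsuda,CasalsHidden}. The cancellation of the statistical factor
was noticed by Mano and Takasugi \cite{Mano}. The inequality $\G_l\le1$ needs
proof, since its analogue can fail on a rotating background when $s>2$
\cite{CasalsTS}. Appendix~\ref{app:A} gives a direct derivation.

\section{Model: definitions and results}
\label{sec:model}

We work in the quasiclassical approximation: the field is free and $M$
changes adiabatically. We consider massless fields, since the emission of
quanta of mass $m$ is exponentially suppressed in the large-hole limit
$Mm\gg1$ \cite{Page77}. Let the field have $D$ internal states, helicities
included. Each of them has $(2l+1)\,\dd E/2\pi$ modes per unit time in the
multipole $l$. Define
\begin{equation}\label{EH}
 \mathcal E_s=\sum_{l\ge s}(2l+1)\int_0^\infty x\,\bar n_l\,\dd x\ ,\qquad
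 \mathcal H_s=\sum_{l\ge s}(2l+1)\int_0^\infty H_l\,\dd x\ ,
\end{equation}
where $\bar n_l$ and $H_l$ are computed from Eq.~\eqref{p} with
$\G=\G_l(x)$. The fluxes of energy and entropy are
\[
 -\frac{\dd M}{\dd t}=\frac{DT^2}{2\pi}\,\mathcal E_s\ ,\qquad
 \frac{\dd H_{\rm rad}}{\dd t}=\frac{DT}{2\pi}\,\mathcal H_s\ .
\]
Since $\dd H_{\rm BH}=\dd M/T$, their ratio gives
\begin{equation}\label{ratio}
 \varUpsilon_s\equiv-\frac{\dd H_{\rm rad}}{\dd H_{\rm BH}}
 =\frac{\mathcal H_s}{\mathcal E_s}\ .
\end{equation}
This number does not depend on $M$. A hole that evaporates to a small
fraction of its mass therefore radiates the entropy
$\varUpsilon_sH_{\rm BH}$, which obeys the area law. The factor $D$ cancels.
No term $\ln D$ per mode arises, because an empty mode carries no internal
label.

Below, $a=1/\sqrt2$, $\psi$ is the digamma function and $\gamma$ is Euler's
constant. Introduce
\begin{align}
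 \eta_0&=1-\gamma-\psi(1-a)\ ,\label{eta0}\\
 \eta_1&=\frac{3}{32\pi}\Big[\psi''(1-a)
   -2\Big(\frac1a-\pi\cot\pi a\Big)\psi'(1-a)\Big]\ ,\label{eta1}\\
 \mu&=\pi a\cot\pi a+\frac{2\pi}{e^{2\pi}-1}\ .\label{mu}
\end{align}

\begin{theorem}
Let $s\in\{0,\frac12,1,\dots\}$ and $2\le N\le\infty$.
\begin{enumerate}
\item[(i)] There are absolute constants $C_\pm>0$ such that, for all $s$
and $N$,
\begin{equation}\label{two-sided}
 1+\frac{C_-}{s+1}\le\varUpsilon_s\le1+\frac{C_+}{s+1}\ .
\end{equation}
\item[(ii)] There is a single sequence $c_1,c_2,\dots$, independent of $N$
and common to integer and half-integer spins, such that for every $J$
\begin{equation}\label{main}
 \varUpsilon_s=1+\sum_{n=1}^{J}\frac{c_n}{(s+1)^n}+O(s^{-J-1})\ ,
 \qquad s\to\infty\ ,
\end{equation}
uniformly in $N$. The first two coefficients are
\begin{equation}\label{c12}
 c_1=\frac{\eta_0}{\pi}\approx1.2778\ ,\qquad
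 c_2=\frac{\eta_1}{\pi}-\frac{\eta_0\mu}{\pi^2}\approx-1.010\ .
\end{equation}
\item[(iii)] In the same limit the luminosity is
\begin{equation}\label{power}
 -\frac{\dd M}{\dd t}=\frac{D\,s^2e^{-\pi s}\left[1+O(1/s)\right]}
 {128\sqrt2\,\pi\,\sin(\pi/\sqrt2)\,\sinh\pi\;M^2}\ .
\end{equation}
\end{enumerate}
\end{theorem}

Three consequences follow at once.
\begin{itemize}
\item For a mixture of massless fields with finite luminosity, the ratio is
an average of the $\varUpsilon_s$ with weights $D\mathcal E_s$. It never
exceeds $1+C_+$, however large the internal Hilbert space is.
\item For large $s$ the ratio decreases strictly with spin, since
$\varUpsilon_s-\varUpsilon_{s+1/2}=c_1/(2s^2)+O(s^{-3})$. Its infimum is $1$.
Thus the black-body value $4/3$, which all three numbers in
Eq.~\eqref{page} exceed, is not a lower bound.
\item A tower with finitely many states $D_s$ at each spin has finite
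luminosity if and only if $\sum_sD_s\,s^2e^{-\pi s}<\infty$.
\end{itemize}

To the order of Eq.~\eqref{c12}, the expansion can be written as
\begin{equation}\label{pade}
 \varUpsilon_s=1+\frac{c_1}{s+s_0}+O(s^{-3})\ ,\qquad
 s_0=1-\frac{c_2}{c_1}\approx1.790\ .
\end{equation}
Table~\ref{tab} compares this expression with the published values. It has
no fitted parameter, and it is within $1\%$ of Page's result already for
gravitons. This agreement is an observation; the theorem gives no numerical
error bound at small $s$.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
$s$ & $1/2$ & $1$ & $2$ & $\infty$\\
\hline
Horizon counting \cite{TBZT} & $0.074$ & $0.117$ & $0.171$ & $\infty$\\
Page's numerical values \cite{Page13} & $1.6391$ & $1.5003$ & $1.3481$ & --\\
$1+c_1/(s+s_0)$ & $1.558$ & $1.458$ & $1.337$ & $1$\\
\hline
\end{tabular}
\caption{Ratio of the radiation entropy to $H_{\rm BH}$. The first row is
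the cutoff quantity $\ln(2s+1)/3\pi$ of \cite{TBZT}. The other two rows
refer to Eq.~\eqref{ratio}.}
\label{tab}
\end{table}

\section{Asymptotic analysis}
\label{sec:analysis}

We label the multipoles by
\[
 j=l-s=0,1,2,\dots\ ,\qquad \nu=2j+1\ ,\qquad \sigma=s+\nu\ .
\]
The proof rests on two estimates. The first holds at all energies. The
second describes the top of the barrier to all orders. They are proved in
Appendices~\ref{app:B} and~\ref{app:C}. Unless stated otherwise, $C$ denotes
an absolute constant that may change from line to line.

\begin{lemma}\label{lem:B}
For $l\ge5$, $s\le l$ and $x>0$,
\[
 \Tr_l(x)\le C\,l^6x^2\exp\big[-\sqrt2\,\max(\pi l-x,0)\big]\ .
\]
\end{lemma}

\begin{lemma}\label{lem:C}
There are polynomials $P_n(k,\nu)$, with $P_1=(\pi^2+3k^2)/(32\pi)$, that
have the following property. For $K\ge2$ put
\begin{equation}\label{xk}
 x(k)=\pi\sigma+ak+\sum_{n=1}^KP_n(k,\nu)\,\sigma^{-n}\ .
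\end{equation}
For each $B\ge1$ there is a constant $C_B$, independent of $K$, such that
\[
 \frac1{\Tr_l(x(k))}=1+e^{-k}+O(s^{C_B-K})\ ,\qquad s\to\infty\ ,
\]
uniformly for $|k|\le B\ln s$ and $\nu\le B\ln s$.
\end{lemma}

\paragraph{Modes far from the top of the barrier.}
Lemma~\ref{lem:A} gives $\G_l\le(1+2/x)\Tr_l$. Also
$x/(e^x-1)\le(1+x)e^{-x}$ and
\[
 x+\sqrt2\,\max(\pi l-x,0)\ge\pi l+(\sqrt2-1)|x-\pi l|\ .
\]
Equation~\eqref{mean} and Lemma~\ref{lem:B} then yield
$\bar n_l\le Cl^8e^{-\pi l-0.4|x-\pi l|}$. Inserting this in
Eq.~\eqref{Hup}, we obtain
\begin{equation}\label{tail}
 0<x\bar n_l<H_l\le C\,l^9e^{-\pi l-|x-\pi l|/3}\ ,\qquad l\ge5\ .
\end{equation}
For $l<5$, Eqs.~\eqref{mean} and~\eqref{Hup} with $\G\le1$ give an
integrable bound on $H_l$. Hence $\mathcal E_s$ and $\mathcal H_s$ are
finite for each $s$, uniformly in $N$.

Fix a large number $A$. By Eq.~\eqref{tail}, the modes with $j>A\ln s$ or
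$|x-\pi l|>A\ln s$ contribute $O(s^{10-A/3}e^{-\pi s})$ to both sums in
Eq.~\eqref{EH}.

\paragraph{Expansion to all orders.}
Take $B=6A$ and $j\le A\ln s$. For large $s$, the function $x(k)$ increases
on $|k|\le B\ln s$. We have $x(k)-\pi l=\pi(j+1)+ak+o(1)$ and $6a>\pi+1$, so
its range covers the interval $|x-\pi l|\le A\ln s$. It suffices to
integrate over this window in $k$.

There $x=\pi s+O(\ln s)$ and $\G_l=\Tr_l[1+O(e^{-x})]$. By
Eq.~\eqref{dilute} we may replace
\begin{equation}\label{replace}
 x\bar n_l\to x\,\Tr_le^{-x}\ ,\qquad
 H_l-x\bar n_l\to\Tr_l(1-\ln\Tr_l)\,e^{-x}\ .
\end{equation}
The total error is at most a power of $s$ times $e^{-2\pi s}$. From this
point on, neither $N$ nor the parity of $2s$ enters.

Next we use Lemma~\ref{lem:C} to replace $\Tr_l$ by $(1+e^{-k})^{-1}$, and
expand
\begin{equation}\label{measure}
 e^{-x}\dd x=e^{-\pi\sigma-ak}
 \Big[a+\frac{\partial_kP_1-aP_1}{\sigma}+\dots\Big]\dd k\ .
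\end{equation}
All coefficients are polynomials in $k$ and $\nu$. The Taylor remainder
after the term $\sigma^{-n}$ is bounded by $s^{-n-1}$ times a power of
$\ln s$. The same holds when $\sigma=(s+1)+2j$ is re-expanded in powers of
$1/(s+1)$.

Each resulting term is bounded by a polynomial in $|k|$ and $j$ times
$e^{-(1-a)|k|-2\pi j}$. Extending the integral to all real $k$ and the sum
to all $j\ge0$ therefore costs a relative error $O(s^{-A})$. We choose first
$A$ and then $K$ as large as we wish. This proves complete asymptotic
expansions
\[
 \mathcal E_s\sim s^2e^{-\pi s}\sum_{n\ge0}\frac{\epsilon_n}{(s+1)^n}\ ,
 \qquad
 \mathcal H_s-\mathcal E_s\sim s\,e^{-\pi s}
 \sum_{n\ge0}\frac{\delta_n}{(s+1)^n}\ ,
\]
with $\epsilon_0,\delta_0>0$. Their quotient gives Eq.~\eqref{main}.

\paragraph{The coefficients.}
All the integrals we need are generated by
\[
 G(a,z)=a\int_{-\infty}^\infty\frac{e^{-ak}\,\dd k}{(1+e^{-k})^z}
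 =\frac{\Gamma(1+a)\Gamma(z-a)}{\Gamma(z)}\ .
\]
Since $\partial_a^2(ae^{-ak})=(ak^2-2k)e^{-ak}$, Eq.~\eqref{measure} gives,
for fixed $j$,
\[
 I_j(z)\equiv\int\Tr_l^{\,z}e^{-x}\dd x
 =e^{-\pi\sigma}\Big[G-\frac{\pi^2G+3\,\partial_a^2G}{32\pi\sigma}
 +O(\sigma^{-2})\Big]\ .
\]
We use this at $z=1$, together with its $z$-derivative, which is the same
expansion with $\ln\Tr_l$ inserted in the integrand. By
Eq.~\eqref{replace}, $I_j(1)$ is the number of quanta, and the excess
entropy per quantum is $1-\partial_z\ln I_j|_{z=1}$. We have
\[
 \frac{\partial_a^2G}{G}=\left[\psi(1+a)-\psi(z-a)\right]^2
 +\psi'(1+a)+\psi'(z-a)
\]
and $\psi(1+a)-\psi(1-a)=1/a-\pi\cot\pi a$. It follows that
\[
 1-\partial_z\ln I_j\big|_{z=1}=\eta_0+\frac{\eta_1}{\sigma}
 +O(\sigma^{-2})\ ,
\]
with $\eta_0,\eta_1$ from Eqs.~\eqref{eta0} and~\eqref{eta1}.

Similarly, $G(a,1)=\pi a/\sin\pi a$, and the mean of $k$ at leading order is
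$-\partial_a\ln(\pi/\sin\pi a)=\pi\cot\pi a$. The mean of $x$ in the
multipole $j$ is thus $\pi\sigma+\pi a\cot\pi a+O(1/\sigma)$.

The multipoles enter with weights $(2l+1)I_j(1)$, which are proportional to
$e^{-2\pi j}$ up to corrections of order $1/s$. The mean of $j$ is
$(e^{2\pi}-1)^{-1}+O(1/s)$. Consequently
\begin{equation}\label{quotient}
 \varUpsilon_s-1=\frac{\eta_0+\eta_1/(s+1)+O(s^{-2})}
 {\pi(s+1)+\mu+O(s^{-1})}\ ,
\end{equation}
which proves Eq.~\eqref{c12}. Here $\eta_0\approx4.0143$,
$\eta_1\approx-5.319$ and $\mu\approx-1.679$. The leading term of the energy
is
\[
 \mathcal E_s=2s\cdot\pi s\cdot\frac{\pi a}{\sin\pi a}\cdot
 \frac{e^{-\pi(s+1)}}{1-e^{-2\pi}}\left[1+O(1/s)\right]\ ,
\]
which proves Eq.~\eqref{power}.

\paragraph{All spins.}
Part (ii) implies Eq.~\eqref{two-sided} for all $s$ above a threshold that
does not depend on $N$. Finitely many spins remain. For each of them,
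$\mathcal H_s$ is bounded above uniformly in $N$. By Eqs.~\eqref{mean}
and~\eqref{Hlow}, both $\mathcal E_s$ and $\mathcal H_s-\mathcal E_s$ have
positive lower bounds independent of $N$. This proves part (i) and completes
the proof of the theorem.

\section{Conclusions}
\label{sec:conclusion}

We have found the law that governs the spin dependence of the entropy
radiated by a Schwarzschild black hole. Its ratio to $H_{\rm BH}$ is bounded
for any massless field content and tends to unity as $c_1/(s+1)$.

Equation~\eqref{quotient} shows why. A quantum of spin $s$ must carry
angular momentum $l\ge s$, so it meets a barrier at $r\approx4M$ of height
$E\approx\pi sT$. Its emission lowers $H_{\rm BH}$ by about $\pi s$. The
radiation receives this entropy plus an excess that tends to the constant
$\eta_0$. High spin therefore makes the emission rarer and closer to
reversible. The constant $a$ is the ratio of the width of the tunnelling
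edge to $T$. Because $a<1$, the emission is concentrated at the top of the
barrier.

Some questions remain open. We have not computed the constants $C_\pm$, and
we have proved monotonicity in $s$ only for large spins. For $s>2$ the
results concern the master equation~\eqref{teuk} and do not assert that a
consistent higher-spin theory exists on this background. Finally, the
entropy computed here is that of the quasiclassical state, so it does not
include correlations caused by back-reaction.

\appendix

\section{Greybody factors of arbitrary spin}
\label{app:A}

We prove Lemma~\ref{lem:A}. For $s=0$, Eq.~\eqref{teuk} becomes
Eq.~\eqref{RW} with $X=rR$, so let $s>0$. In this appendix primes and
$\partial$ denote $\dd/\dd r$. The function $g_\tau=e^{-i\omega r_*}R_\tau$
obeys
\begin{equation}\label{g}
 \Delta g''+\left[2i\omega r^2+(\tau+1)(2r-1)\right]g'
 +\left[2i\omega(1+2\tau)r-\lambda_\tau\right]g=0\ .
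\end{equation}

\paragraph{Flux.}
Both $R_s$ and $\Delta^{-s}\overline{R_{-s}}$ solve Eq.~\eqref{teuk} with
$\tau=s$. Their Wronskian times $\Delta^{s+1}$ is constant. It equals
$s+2i\omega$ at the horizon, and
$2i\omega(Y^{\rm in}_s\overline{Y^{\rm in}_{-s}}
-Y^{\rm out}_s\overline{Y^{\rm out}_{-s}})$ at infinity. Hence
\begin{equation}\label{flux}
 \G_l=\frac{s+2i\omega}{2i\omega\,Y^{\rm in}_s\overline{Y^{\rm in}_{-s}}}\ .
\end{equation}
Differentiating Eq.~\eqref{g} with $\tau=-s$ a total of $2s$ times gives the
same equation with $\tau=s$. Comparison at the horizon yields the
Teukolsky--Starobinsky relation
\begin{equation}\label{TS}
 g_s=c\,\partial^{2s}g_{-s}\ ,\qquad
 Y^{\rm in}_s=c\,(-2i\omega)^{2s}Y^{\rm in}_{-s}\ ,\qquad
 c=\frac{\Gamma(1-s-2i\omega)}{\Gamma(1+s-2i\omega)}\ .
\end{equation}

\paragraph{Relation to the Regge--Wheeler equation.}
Let $X$ solve Eq.~\eqref{RW} and behave as $e^{-i\omega r_*}$ at the
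horizon. Let $\A$ be the coefficient of $e^{-i\omega r_*}$ in $X$ at
infinity, so that $\Tr_l=|\A|^{-2}$. The function
$f=r^{-1-s}e^{-i\omega r_*}X$ satisfies
\[
 \Delta f''+\left[2i\omega r^2+2(1+s)r-1-2s\right]f'
 +\left[2i\omega(1+s)r+s(s+1)-l(l+1)\right]f=0\ .
\]
Near $r=1$ it is $(r-1)^{-2i\omega}$ times a power series. On such series,
define $\partial^\beta$ for real $\beta$ by
\[
 \partial^\beta(r-1)^\kappa=\frac{\Gamma(\kappa+1)}{\Gamma(\kappa+1-\beta)}
 (r-1)^{\kappa-\beta}\ .
\]
These operators compose additively and obey
$\partial^\beta(rf)=r\partial^\beta f+\beta\partial^{\beta-1}f$. Apply
$\partial^{-s}$ to the equation for $f$. The coefficient of
$\partial^{-s-1}f$ is $2i\omega[s(s+1)-s(1+s)]=0$. Therefore
\[
 F(r)=\partial^{-s}f=\frac1{\Gamma(s)}\int_1^r(r-r')^{s-1}f(r')\,\dd r'
\]
satisfies
\[
 \Delta F''+\left[2i\omega r^2+2r-1-s\right]F'
 +\left[2i\omega(1-s)r-l(l+1)\right]F=0\ .
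\]
This is Eq.~\eqref{g} with $\tau=-s$ for the function $r^sF$. Matching at
the horizon gives
\[
 g_{-s}=\frac{\Gamma(1+s-2i\omega)}{\Gamma(1-2i\omega)}\,r^sF\ .
\]

Now let $r=1+i\rho$ with $\rho\to+\infty$. The expansions at infinity hold
throughout $0\le\arg r\le\pi/2$, and along this ray the incoming terms
dominate:
\[
 f\sim\A\,r^{-1-s}e^{-2i\omega r_*}\ ,\qquad
 g_{-s}\sim Y^{\rm in}_{-s}\,r^{-1}e^{-2i\omega r_*}\ .
\]
Put $r'=r-i\eta$ in the integral. The quotient $f(r-i\eta)/f(r)$ tends to
$e^{-2\omega\eta}$ and is bounded by a multiple of
$(1+\eta)^{1+s}e^{-2\omega\eta}$. By dominated convergence,
$F/f\to i^s(2\omega)^{-s}$. Thus
\[
 |Y^{\rm in}_{-s}|=(2\omega)^{-s}\,
 \Big|\frac{\Gamma(1+s-2i\omega)}{\Gamma(1-2i\omega)}\Big|\,|\A|\ .
\]
Insert this and Eq.~\eqref{TS} in Eq.~\eqref{flux}, and use
$\Gamma(1-z)\Gamma(1+z)=\pi z/\sin\pi z$. The result is
\[
 \G_l=\frac{e^{i\pi s}\sin(\pi s+2\pi i\omega)}{i\sinh2\pi\omega}\,\Tr_l\ .
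\]
The prefactor is $1$ for integer $s$ and $\coth(x/2)$ for half-integer $s$.

\paragraph{The bound $\G_l\le1$.}
Only the case $2s=2m+1$ remains. The outgoing solution of Eq.~\eqref{g} with
$\tau=-s$ has the expansion $\sum_ne_nr^{2s-1-n}$, with $e_0=1$. The
equation implies that $\Theta_n=n!(-2i\omega)^ne_n$ obeys
\begin{gather*}
 \Theta_{n+1}=d_n\Theta_n-i\beta_n\Theta_{n-1}\ ,\\
 d_n=\lambda_{-s}+n(2s-1-n)\ ,\qquad \beta_n=2\omega n(2s-n)(s-n)\ .
\end{gather*}
The operator $\partial^{2s}$ annihilates the first $2s$ terms of the
expansion, so $Y^{\rm out}_s=c(-1)^{2s}(2s)!\,e_{2s}Y^{\rm out}_{-s}$.
Equation~\eqref{Gdef} becomes
\[
 1-\G_l=\frac{\Theta_{2s}}{(2\omega)^{4s}}
 \left|\frac{Y^{\rm out}_{-s}}{Y^{\rm in}_{-s}}\right|^2\ .
\]
If $m=0$, then $\Theta_1=d_0>0$. Otherwise, $d_n>0$ and $\beta_n>0$ for
$1\le n\le m$. The ratios $\rho_n=\Theta_n/\Theta_{n-1}$ obey
$\rho_1=d_0>0$ and $\rho_{n+1}=d_n-i\beta_n/\rho_n$. By induction,
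${\rm Re}\,\rho_n>0$ and ${\rm Im}\,\rho_n\le0$ for $n\le m$.

The recurrence represents $\Theta_{2s}$ as a tridiagonal determinant of size
$2m+1$, with $d_{2s-1-n}=d_n$ and $\beta_{2s-n}=-\beta_n$. Expanding along
the middle row, we find
\[
 \Theta_{2s}=|\Theta_m|^2\left[d_m+2\,{\rm Re}(-i\beta_m/\rho_m)\right]>0\ .
\]
This proves Lemma~\ref{lem:A}.

\section{A uniform bound on tunnelling}
\label{app:B}

We prove Lemma~\ref{lem:B}. From now on primes denote $\dd/\dd y$, so that
$u'=-uw$. The potential $V$ is a product of positive linear functions of
$u\in(0,1)$. It is therefore log-concave in $u$ and has a single maximum.
Since $s\le l$, we also have $V\ge l^2w^2$.

If $\omega+1\ge l/4$, then $x\ge\pi l-4\pi\ge\pi$ and the lemma follows from
$\Tr_l\le1$. Assume $\omega+1<l/4$. There are then two turning points,
$y_1<y_2$.

\paragraph{Reduction to the forbidden region.}
Let $\Psi$ be the scattering solution with unit amplitude incident from the
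left. The quantity $U=|\Psi'|^2+(\omega^2-V)|\Psi|^2$ obeys
$U'=-V'|\Psi|^2$, with $U(-\infty)\le4\omega^2$ and
$U(+\infty)=2\omega^2\Tr_l$. As $V$ is monotone on each side of the barrier,
\[
 |\Psi'(y_1)|^2\le4\omega^2\ ,\qquad |\Psi'(y_2)|^2\le2\omega^2\Tr_l\ .
\]
Let $\chi$ be the real solution with $\chi(y_1)=1$ and $\chi'(y_1)=0$.
Constancy of the Wronskian gives
$\Psi'(y_1)=\Psi'(y_2)\chi(y_2)-\Psi(y_2)\chi'(y_2)$. Multiply by
$\overline{\Psi'(y_2)}$, take the imaginary part, and use
${\rm Im}(\overline\Psi\Psi')=\omega\Tr_l$. This yields
$\omega\Tr_l\,\chi'(y_2)\le|\Psi'(y_1)||\Psi'(y_2)|$, and so
\begin{equation}\label{Tchi}
 \Tr_l\le\frac{8\omega^2}{\chi'(y_2)^2}\ .
\end{equation}

\paragraph{Growth of $\chi$.}
On $[y_1,y_2]$ we have $\chi\ge1$ and $\chi',\chi''\ge0$. Let $[y_3,y_4]$ be
the subinterval where $lw\ge\omega+1$. On it,
$\kappa=(l^2w^2-\omega^2)^{1/2}$ has a single maximum and
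$1\le\kappa\le l/4$. The function $\Xi=\chi'+\kappa\chi$ satisfies
\[
 \Xi'\ge\kappa\Xi+\kappa'\chi
 \ge\left[\kappa+\min(\kappa'/\kappa,0)\right]\Xi\ .
\]
Hence $\Xi(y_4)\ge(4/l)\exp\int_{y_3}^{y_4}\kappa\,\dd y$.

Since $|w'|\le1/4$, on $[y_4,y_4+2/l]$ we still have $lw\ge\omega+1/2$, so
$V-\omega^2\ge1/4$ there. Therefore
\begin{equation}\label{chi}
 \chi'(y_2)\ge\chi'(y_4)+\frac{\chi(y_4)}{2l}\ge\frac{2}{l^2}\,\Xi(y_4)
 \ge\frac8{l^3}\exp\int_{y_3}^{y_4}\kappa\,\dd y\ .
\end{equation}

\paragraph{The exponent.}
Each value $w\in(0,1/4)$ is taken at two points $u_\pm$, with
$1/u_++1/u_-=1/w$. Summed over both, the measure $\dd y$ becomes
\[
 \frac{\dd w}{w^2\sqrt{1-4w}}\ge\frac{4\sqrt2\,\dd w}{w\sqrt{1-16w^2}}\ ,
\]
because $1+4w-32w^2=(1-4w)(1+8w)\ge0$. With $p=4w$ and $p_*=4(\omega+1)/l$,
\[
 \int_{y_3}^{y_4}\kappa\,\dd y
 \ge\sqrt2\,l\int_{p_*}^1\frac{\sqrt{p^2-p_*^2}}{p\sqrt{1-p^2}}\,\dd p
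 =\frac{\pi l(1-p_*)}{\sqrt2}=\frac{\pi l-x-4\pi}{\sqrt2}\ .
\]
Together with Eqs.~\eqref{Tchi} and~\eqref{chi}, this proves
Lemma~\ref{lem:B}.

\section{The top of the barrier}
\label{app:C}

We prove Lemma~\ref{lem:C} by mapping Eq.~\eqref{RW} to the parabolic
barrier. This is the comparison method of
\cite{MillerGood,LynnKeller,Olver}. Related barrier-top results are found in
\cite{IyerWill,Ramond,Costin}. Our potential depends on the large parameter
and we need all orders, so we give the construction and the error estimate
in full.

In terms of $\sigma$ and $\nu$, the potential is exactly
\[
 V=\sigma^2w^2+\sigma\nu w'+v\ ,\qquad
 v=(\nu^2-1)\left(w^2-\tfrac34uw\right)\ .
\]
Put $h=1/(4\omega)=\pi/x$, $b=\sigma h$ and $t=k/2\pi$. Equation~\eqref{RW}
reads
\[
 h^2X''+QX=0\ ,\qquad Q=\tfrac1{16}-b^2w^2-hb\nu w'-h^2v\ .
\]
For an increasing function $Z(y)$ define
\[
 \widetilde Q=Z'^2\left(\tfrac14Z^2+ht\right)+\tfrac12h^2\{Z,y\}\ ,\qquad
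 \{Z,y\}=\frac{Z'''}{Z'}-\frac32\Big(\frac{Z''}{Z'}\Big)^2\ .
\]
If $\Phi(z)$ solves Weber's equation $\Phi_{zz}+(z^2/4+t)\Phi=0$, then
$\widetilde X=Z'^{-1/2}\Phi(Z/\sqrt h)$ solves
$h^2\widetilde X''+\widetilde Q\widetilde X=0$.

\paragraph{Formal solution.}
Let $\langle y\rangle=(1+y^2)^{1/2}$. Let $S^m$ be the class of smooth
functions whose $n$-th derivative is $O(\langle y\rangle^{m-n})$ for every
$n\ge0$. Write $S^{m+}$ for the intersection of the classes
$S^{m+\varepsilon}$, $\varepsilon>0$. The functions $w^2$, $w'$ and $v$
belong to $S^{-2}$.

We solve $\widetilde Q=Q$ by series $Z=\sum_{n\ge0}h^nZ_n$ and
$b=1+\sum_{n\ge1}h^nb_n$. At order zero,
\[
 \phi={\rm sgn}(y)\sqrt{\tfrac1{16}-w^2}\ ,\qquad
 Z_0=2\,{\rm sgn}(y)\Big(\int_0^y\phi\,\dd y\Big)^{1/2}\ .
\]
Both functions are smooth, because $w$ has a non-degenerate maximum $1/4$ at
$y=0$. Moreover $Z_0Z_0'=2\phi$, $Z_0\in S^{1/2}$, and $Z_0'$ is comparable
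to $\langle y\rangle^{-1/2}$.

At order $n\ge1$ the equation has the form
\[
 \phi\,(Z_0Z_n)'=F_n-2b_nw^2\ ,
\]
where $F_n$ is built from lower orders and $F_1=-tZ_0'^2-\nu w'$. We choose
$b_n=8F_n(0)$, so that the right side vanishes at $y=0$. Then
\[
 Z_n=\frac1{Z_0}\int_0^y\frac{F_n-2b_nw^2}{\phi}\,\dd y
\]
is smooth. By induction, $b_n$ and $Z_n$ are polynomials in $t$ and $\nu$,
and $Z_n\in S^{-1/2+}$.

To check the last claim, note that $F_1\in S^{-1}$. For $n\ge2$, apart from
potential and Schwarzian terms in $S^{-2}$, the function $F_n$ consists of
the following:
\begin{itemize}
\item products $(Z_pZ_q)'(Z_{p'}Z_{q'})'$ with $p+q\ge1$ and $p'+q'\ge1$;
\item products $\phi\,(Z_pZ_q)'$ with $p,q\ge1$;
\item products $tZ_p'Z_q'$ with $p+q\ge1$.
\end{itemize}
All of them lie in $S^{-2+}$. Hence $Z_0Z_n\in S^{0+}$, as required.

\paragraph{The first two orders.}
Put $\alpha^2=1/\sqrt{32}$. From $u'=-uw$ and $u(0)=1/2$ we find
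\begin{align*}
 w&=\frac14-\frac{y^2}{64}+\frac{y^3}{256}+\frac{y^4}{12288}+O(y^5)\ ,\\
 \phi&=\frac{\alpha^2y}{2}\Big(1-\frac y8-\frac{5y^2}{192}+O(y^3)\Big)\ ,\\
 Z_0&=\alpha y\Big(1-\frac y{24}-\frac{17y^2}{2304}+O(y^3)\Big)\ .
\end{align*}
Thus $Z_0'^2=\alpha^2(1-y/6-43y^2/1152+\dots)$, and $\{Z_0,y\}=-7/128$ at
$y=0$. The first order gives $b_1=-8\alpha^2t=-\sqrt2\,t$ and
\[
 \tfrac12(Z_0Z_1)'=f_0+f_1y+O(y^2)\ ,\qquad
 f_0=\frac t6+\nu\alpha^2\ ,\qquad
 f_1=-\frac{77t}{1152}-\frac{\nu\alpha^2}4\ .
\]
It follows that $Z_0'Z_1'=f_1+f_0/12$ at $y=0$. The second-order equation at
$y=0$ is
\[
 f_0^2+2t\Big(f_1+\frac{f_0}{12}\Big)-\frac7{256}
 =-\frac{2b_2+b_1^2}{16}+\frac{\nu^2-1}{32}\ .
\]
Its left side equals $-5t^2/64+\nu^2/32-7/256$. Hence
$b_2=-(1+12t^2)/32$.

Inverting the series $\sigma=h^{-1}+b_1+b_2h+\dots$, we obtain
\[
 x=\frac\pi h=\pi\sigma+\sqrt2\,\pi t+\frac{\pi(1+12t^2)}{32\sigma}+\dots\ ,
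\]
with coefficients that are polynomials in $t$ and $\nu$. This defines the
$P_n$ in Eq.~\eqref{xk} and gives the stated $P_1$.

\paragraph{The comparison equation.}
Put $L=B\ln s$ and let $|k|,\nu\le L$. Take $x=x(k)$ and
$Z=\sum_{n\le K}h^nZ_n$. For large $s$, the quotient $Z'/Z_0'$ is uniformly
close to $1$, so $Z$ is a diffeomorphism of the line. The actual value
$b=\sigma h$ differs from $1+\sum_{n\le K}h^nb_n$ by $h^{K+1}$ times at most
a power of $L$. The terms of order above $K$ in $\widetilde Q-Q$ are of the
types listed above, with coefficients bounded by powers of $L$. Therefore
\begin{equation}\label{residual}
 |\widetilde Q-Q|\le h^K\langle y\rangle^{-3/2}
\end{equation}
for large $s$.

At each end of the line, Weber's equation has solutions behaving as
$|z|^{-1/2}\exp[\pm i(z^2/4+t\ln|z|)]$. Its transmission probability is
$(1+e^{-2\pi t})^{-1}$ \cite{Kemble,Olver}. Since $|ZZ'|\to1/2$, these
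solutions are mapped to solutions $\widetilde X$ whose modulus has a limit,
that is, to pure waves $e^{\pm i\omega y}$. The map preserves ratios of
fluxes. The incident amplitude $\widetilde\A$ of the comparison equation, at
unit transmitted amplitude, thus obeys
\begin{equation}\label{kemble}
 |\widetilde\A|^2=1+e^{-k}\ .
\end{equation}

\paragraph{The error.}
Put $\varrho^2=\max(Q,hL)$. For any solution of $h^2X''+QX=0$, the quantity
$\mathcal F=\varrho|X|^2+h^2|X'|^2/\varrho$ satisfies
\[
 |(\ln\mathcal F)'|\le\frac{|\varrho'|}{\varrho}
 +\frac{|Q-\varrho^2|}{h\varrho}\ .
\]
Since $Q$ has a single minimum and tends to $1/16$ at both ends, the first
term integrates to at most $\ln(1/h)$.

For the second term, note that $Q\ge\phi^2-ChL$ and
$\phi^2\ge\min(y^2,1)/C$. The term is therefore supported in
$|y|\le C\sqrt{hL}$, where it is at most $C\sqrt{L/h}$. Its integral is at
most $CL$. The same argument, with the same $\varrho$, applies to the
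comparison equation. By Eq.~\eqref{residual}, the integral then increases by
at most $Ch^{K-3/2}$.

Let $X_-$ solve the exact equation and behave as $e^{-i\omega y}$ at
$-\infty$. Let $\widetilde X_+$ solve the comparison equation and behave as
$e^{i\omega y}$ at $+\infty$. Each has $\mathcal F\to1/2$ at its own end.
Both are therefore bounded on the whole line by $s^{C_B}$, with $C_B$
independent of $K$.

The Wronskian $X_-\widetilde X_+'-X_-'\widetilde X_+$ tends to $2i\omega\A$
at $+\infty$, where $|\A|^2=1/\Tr_l$, and to $2i\omega\widetilde\A$ at
$-\infty$. Integrating its derivative gives
\[
 |\A-\widetilde\A|\le\frac1{2\omega h^2}\int_{-\infty}^\infty
 |Q-\widetilde Q|\,|X_-|\,|\widetilde X_+|\,\dd y=O(s^{2C_B+1-K})\ .
\]
Finally, $|\widetilde\A|\le2s^{B/2}$ by Eq.~\eqref{kemble}. After enlarging
$C_B$ we obtain $1/\Tr_l=1+e^{-k}+O(s^{C_B-K})$, which is
Lemma~\ref{lem:C}.

\end{document}
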